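\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{weyl}{Theorem (Weyl)}
\numberwithin{equation}{section}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the asymptotic formula\\ for triangulations in Kuperberg's $G_2$ spider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_n$ count the triangulations of an $n$-gon whose internal vertices all have degree at least $6$, and let $b_n$ count the independent invariants in the $n$-th tensor power of the $7$-dimensional representation of $G_2$. Kuperberg related these sequences by a functional equation and conjectured the growth rate of $(a_n)$. Scherer proved the conjecture, evaluated the rate, and found precise asymptotics for both sequences. We give a short proof of Scherer's theorem, with a slightly better error term. The numbers $b_n$ and $a_n$ are the moments and the free cumulants of the trace of a random element of the compact group $G_2$. Both are then read off from the density of the trace near its largest value, and the constants come from two elementary integrals.
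\end{abstract}

\section{Introduction}

\subsection{Background from representation theory}

Put $a_0=1$, $a_1=0$, $a_2=1$. For $n\geq3$, let $a_n$ be the number of triangulations of a fixed convex $n$-gon in which at least six triangles meet at every internal vertex. Let $V$ be the $7$-dimensional irreducible representation of $G_2$, and put $b_n=\dim\operatorname{Inv}_{G_2}(V^{\otimes n})$. Thus
\[
(a_n)_{n\geq0}=1,0,1,1,2,5,15,50,\dots,\qquad (b_n)_{n\geq0}=1,0,1,1,4,10,35,120,\dots.
\]
Kuperberg \cite[Thm.~8.1]{Kup} showed that the formal series $A(x)=\sum_{n\geq0}a_nx^n$ and $B(x)=\sum_{n\geq0}b_nx^n$ satisfy
\begin{equation}\label{eqn-kup}
B(x)=A(xB(x)).
\end{equation}
This gives an upper bound on the growth rate of $(a_n)$, which he expected to be attained.

\begin{conjecture}[Kuperberg, 1996 \cite{Kup}]\label{conj}
$\limsup_{n\to\infty}\sqrt[n]{a_n}=7/B(1/7)$.
\end{conjecture}

Scherer \cite{Sch} settled the conjecture as part of the theorem below, and our purpose is to give a simpler proof of the whole theorem. We state it with a small improvement: in \cite{Sch}, the relative error in part (d) is $\oh(n^{-1}\log n)$.

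\begin{theorem}[Scherer \cite{Sch}]\label{thm-main}
Let
\[
\rho=\frac{7}{B(1/7)},\qquad K=\frac{4117715\sqrt3}{864\pi},\qquad
M=\frac{4\sqrt3}{421875\pi}\left(\frac{8575\pi-15552\sqrt3}{2592\sqrt3-1429\pi}\right)^{7}.
\]
The following statements hold, with all asymptotics taken as $n\to\infty$.
\begin{enumerate}
\item[\normalfont(a)] \textbf{Growth rate of $a_n$.} We have $a_n=\rho^{n+o(n)}$, so Conjecture \ref{conj} holds.
\item[\normalfont(b)] \textbf{Closed form for $\rho$.}
\[
\rho=\frac{5\pi}{8575\pi-15552\sqrt3}\approx 6.8211.
\]
\item[\normalfont(c)] \textbf{Asymptotics of $b_n$.} There are computable rational numbers $\kappa_7,\kappa_8,\dots$, with $\kappa_7=K\pi/\sqrt3$, for which $b_n$ has the asymptotic expansion
\[
b_n\sim\frac{7^n\sqrt3}{\pi}\sum_{i\geq7}\frac{\kappa_i}{n^i}.
\]
In particular, $b_n=K\,7^nn^{-7}\,(1+\oh(1/n))$.
\item[\normalfont(d)] \textbf{Asymptotics of $a_n$.}
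\[
a_n=M\,\frac{\rho^n}{n^7}\left(1+\oh\left(\frac1n\right)\right).
\]
\end{enumerate}
\end{theorem}

The proof also gives a direct argument for the following consequence, noted in \cite{Sch}.

\begin{corollary}\label{cor}
Both $A$ and $B$ are transcendental.
\end{corollary}

\subsection{Moments and free cumulants}

In \cite{Sch}, part (a) is obtained from a computer-assisted saddle-point estimate for $b_n$ and a general sharpness criterion, which rests on a theorem of Meir and Moon \cite{MM}. The other parts start from the hypergeometric formula for $B$ of Bostan, Tirrell, Westbury and Zhang \cite{BTWZ}. To reach (d), the inverse function of $xB(x)$ is continued to a Delta-domain and expanded at its singularity by bootstrapping, so that the transfer theorems of \cite{FO} apply.

We use none of these ingredients. Apart from \eqref{eqn-kup}, our only outside input is the standard character theory of $G_2$, and the calculations can be done by hand. Let $X$ be the trace on $V$ of a Haar-random element of the compact group $G_2$. Orthogonality of characters gives
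\begin{equation}\label{eqn-moments}
b_n=\E[X^n].
\end{equation}
Then \eqref{eqn-kup} is Speicher's relation between moments and free cumulants \cite{Spe}, and Lagrange inversion writes $a_n$ as a contour integral of $g(z)^{1-n}$, where $g(z)=\E[(z-X)^{-1}]$. The function $g$ is analytic and zero-free off the range of $X$ for trivial reasons, so there is nothing to continue or to invert. We exhibit a contour on which $|g|$ is smallest at the endpoint $z=7$, and Laplace's method does the rest.

Several of our tools are known. The Lagrange formula for free cumulants is standard (see \cite[\S3]{JV}). So is the use of Hankel contours for integrals of large powers (see \cite{BFSS}), and Zhao \cite{Zha} has recently combined Lagrange inversion with such a contour in the enumeration of $3$-noncrossing skeleton diagrams. The opposite problem, of locating the edge of a measure from its non-negative free cumulants, is treated in \cite[Thm.~13]{KM}. The law of $X$ has been described in terms of special functions by Evans and Pugh \cite{EP} and by Lachaud \cite{Lac}, and Lemma \ref{lem-density} is the $G_2$ form of a formula for $SU(3)$ that appears in Kaiser \cite[\S2]{Kai}. We prove what we need of these facts. What we add is the elementary evaluation in Proposition \ref{prop-moments}, the bound in Lemma \ref{lem-bound}, and the resulting route to Theorem~\ref{thm-main}.

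\subsection{Plan of the paper}

In \textbf{Section \ref{sec-trace}}, we expand the density of $7-X$ at the origin and compute its first two negative moments.

In \textbf{Section \ref{sec-proof}}, we deduce Theorem \ref{thm-main} and Corollary \ref{cor}.

In the \textbf{Appendix}, we recall Weyl's integration formula and the root data of $G_2$.

\section{The distribution of the trace}\label{sec-trace}

\subsection{A preliminary lemma}

Put $S=7-X$. By the Appendix, we may realize $X$ as $1+2u$, where $\tau=u+iv=z_1+z_2+z_3$ and $(z_1,z_2,z_3)$ is drawn from the torus $T=\{|z_j|=1,\ z_1z_2z_3=1\}$ with density
\begin{equation}\label{eqn-weyl}
\frac1{12}\prod_j|1-z_j|^2\prod_{j<k}|z_j-z_k|^2
\end{equation}
relative to the Haar probability measure. Since $X+2=|1+z_1+\overline{z_2}|^2$, we have $-2\leq X\leq7$ and $0\leq S\leq 9$.

\begin{lemma}\label{lem-density}
Let
\[
D(s,v)=\tfrac1{16}s^3(8-s)-\left(\tfrac12s^2-18s+108\right)v^2-v^4.
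\]
The region $\{D>0\}$ is bounded, and the law of $(S,v)$ is $\frac{1}{2\pi^2}v^2\sqrt{D}\,ds\,dv$ on this region.
\end{lemma}

\begin{proof}
The $z_j$ are the roots of $P(\zeta)=\zeta^3-\tau\zeta^2+\overline\tau\zeta-1$. The first product in \eqref{eqn-weyl} is $|P(1)|^2=4v^2$. Because $(z_j-z_k)^2=-z_jz_k|z_j-z_k|^2$, the second is
\[
-\operatorname{disc}P=27-18|\tau|^2+8\operatorname{Re}\tau^3-|\tau|^4,
\]
and this equals $D(s,v)$ when $u=3-s/2$.

For any $\tau\in\mathbb C$, the roots of $P$ have product $1$ and are permuted by $\zeta\mapsto1/\overline\zeta$. If they do not all lie on the unit circle, they are therefore $e^{-2i\theta}$, $te^{i\theta}$, $t^{-1}e^{i\theta}$ with $t>1$, and then $\operatorname{disc}P=(t-t^{-1})^2(t+t^{-1}-2\cos3\theta)^2>0$. Hence the triples in $T$ with distinct entries map six-to-one onto $\{D>0\}$, which is in particular bounded.

Write $z_1=e^{i\theta_1}$ and $z_2=e^{i\theta_2}$. Then $\partial\tau/\partial\theta_j=i(z_j-z_3)$, so the absolute Jacobian of $(\theta_1,\theta_2)\mapsto(u,v)$ is twice the area of the triangle $z_1z_2z_3$. A triangle inscribed in the unit circle has area one quarter of the product of its sides, so the Jacobian is $\sqrt D/2$. The law of $\tau$ is thus
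\[
6\cdot\frac{4v^2D}{12}\cdot\frac{2}{\sqrt D}\cdot\frac{du\,dv}{4\pi^2}=\frac{v^2\sqrt D}{\pi^2}\,du\,dv,
\]
and $|du|=|ds|/2$.
\end{proof}

\subsection{The density near the endpoint}

\begin{proposition}\label{prop-edge}
The variable $S$ has a bounded density $m$, which for small $s\geq0$ is given by a convergent series
\begin{equation}\label{eqn-m}
m(s)=\frac{\sqrt3}{\pi}\sum_{j\geq6}q_js^j .
\end{equation}
The $q_j$ are computable rational numbers, and $6!\,q_6=5/864$.
\end{proposition}

\begin{proof}
Boundedness is clear from Lemma \ref{lem-density}. For $0<s<8$, put $t=\sqrt{9-s}$ and
\[
\alpha=\tfrac14(t+1)(3-t)^3>0,\qquad \beta=\tfrac14(t-1)(3+t)^3>0.
\]
Then $\alpha\beta=\frac1{16}s^3(8-s)$ and $\beta-\alpha=\frac12s^2-18s+108$, so $D=(\alpha-v^2)(\beta+v^2)$. Integrating over $v=\sqrt\alpha\,\xi$ gives
\[
m(s)=\frac{\alpha^2}{2\pi^2}\int_{-1}^1\xi^2\sqrt{1-\xi^2}\,\sqrt{\beta+\alpha\xi^2}\,d\xi.
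\]
Here $\alpha=s^3/216+\cdots$ and $\beta=108+\cdots$ are convergent power series in $s$ with rational coefficients. By the binomial theorem, $\sqrt{\beta+\alpha\xi^2}=6\sqrt3\,(1+\cdots)$ is a power series in $s$ with coefficients in $\sqrt3\,\mathbb Q[\xi^2]$, convergent near $s=0$ uniformly for $|\xi|\leq1$. Each integral $\int_{-1}^1\xi^{2k}\sqrt{1-\xi^2}\,d\xi$ is an explicit rational multiple of $\pi$, equal to $\pi/8$ when $k=1$. Termwise integration gives \eqref{eqn-m}, with $q_6=6/(16\cdot216^2)=1/124416$.
\end{proof}

\subsection{Evaluation of two negative moments}

Let $\nu_1=\E[S^{-1}]$ and $\nu_2=\E[S^{-2}]$. Both are finite, by Proposition \ref{prop-edge}.

\begin{proposition}\label{prop-moments}
\[
\nu_1=\frac{8575\pi-15552\sqrt3}{5\pi}=0.14660\ldots,\qquad
\nu_2=\frac{2592\sqrt3-1429\pi}{2\pi}=0.02224\ldots.
\]
\end{proposition}

\begin{proof}
The quartic $D=0$ has a cusp at the origin, so $D$ becomes essentially quadratic along rays from there. Put $s=2r\cos\varphi$ and $v=r\sin\varphi$, with $r>0$, and abbreviate
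\[
\sigma=4\sin^2\varphi,\qquad p=(1-\sigma)^3,\qquad r_0=2(1+2\sigma)\cos\varphi .
\]
Then $r_0^2=(1+2\sigma)^2(4-\sigma)=4p+27\sigma$, and
\[
D=r^2\,(-r^2+2r_0r-27\sigma)=r^2\left(4p-(r-r_0)^2\right).
\]
The region $\{D>0\}$ is therefore given by $|\varphi|<\pi/6$ and $|r-r_0|<2\sqrt p$, the latter interval lying in $r>0$. By Lemma \ref{lem-density},
\[
\nu_k=\frac1{4\pi^2}\int_{-\pi/6}^{\pi/6}\frac{\sigma}{(2\cos\varphi)^k}\int_{|r-r_0|<2\sqrt p} r^{4-k}\sqrt{4p-(r-r_0)^2}\,dr\,d\varphi .
\]
The semicircular weight has mass $2\pi p$, center $r_0$ and variance $p$. So the inner integral is $2\pi p\,r_0(r_0^2+3p)$ for $k=1$, and $2\pi p\,(r_0^2+p)$ for $k=2$. This leaves
\[
\pi\nu_1=\int_0^{\pi/6}\sigma p\,(1+2\sigma)(7p+27\sigma)\,d\varphi,\qquad
\pi\nu_2=\int_0^{\pi/6}\frac{\sigma p\,(5p+27\sigma)}{4-\sigma}\,d\varphi .
\]
The two integrands expand as
\begin{gather*}
7\sigma-\sigma^2-6\sigma^3-11\sigma^4-40\sigma^5+114\sigma^6-77\sigma^7+14\sigma^8,\\
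\frac{2916}{4-\sigma}-729-181\sigma-46\sigma^2-13\sigma^3-8\sigma^4+10\sigma^5-5\sigma^6 .
\end{gather*}
Now $\int_0^{\pi/6}d\varphi/(4-\sigma)=\frac14\tan\frac\pi6=\sqrt3/12$. Also, the derivative of $\sigma^{j-1}\sin2\varphi$ is $(4j-2)\sigma^{j-1}-j\sigma^j$, so by induction
\[
\int_0^{\pi/6}\sigma^j\,d\varphi=\binom{2j}{j}\frac\pi6-e_j\frac{\sqrt3}{2},\qquad\text{where } e_0=0,\quad je_j=(4j-2)e_{j-1}+1 .
\]
The values we need are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccc}
j&0&1&2&3&4&5&6&7&8\\ \hline
\binom{2j}{j}&1&2&6&20&70&252&924&3432&12870\\
e_j&0&1&\frac72&12&\frac{169}4&\frac{1523}{10}&\frac{2793}5&\frac{72623}{35}&\frac{435745}{56}
\end{array}
\]
and summing gives
\[
\pi\nu_1=10290\cdot\frac\pi6-\frac{31104}5\cdot\frac{\sqrt3}2,\qquad
\pi\nu_2=243\sqrt3-4287\cdot\frac\pi6+2106\cdot\frac{\sqrt3}2 .
\]
These are the stated values. The decimals follow from $\sqrt3/\pi=0.5513288954\ldots$.
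\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

Define
\[
g(z)=\E\left[\frac1{z-X}\right],\qquad z\in\mathbb C\setminus[-2,7].
\]
This function is analytic. It has no zeros, since $\operatorname{Im}g(z)$ and $\operatorname{Im}z$ have opposite signs off the real line, while $z-X$ has constant sign for real $z\notin[-2,7]$. By \eqref{eqn-moments}, $g(z)=z^{-1}B(1/z)$ for $|z|>7$. The proof has four steps, one for each subsection.

\begin{enumerate}
\item[(1)] \textbf{The constant $\rho$ and the sequence $(b_n)$.} Parts (b) and (c) follow at once from Section \ref{sec-trace}.
\item[(2)] \textbf{A contour integral.} We express $a_n$ as an integral of $g^{1-n}$, and find a contour through $7$ on which $|g|>1/\rho$ at all other points.
\item[(3)] \textbf{Expansion of $g$.} We describe $g$ near $7$ in terms of the density $m$.
\item[(4)] \textbf{The sequence $(a_n)$.} We flatten the contour onto the real axis near $7$ and apply Laplace's method, obtaining (d) and hence (a).
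\end{enumerate}

\subsection{The constant $\rho$ and the sequence $(b_n)$}

The partial sums of $\sum_n(X/7)^n$ are bounded in modulus by $14/S$, which is integrable. Hence $B(1/7)=\E[7/S]$, that is,
\begin{equation}\label{eqn-rho}
1/\rho=\nu_1 ,
\end{equation}
and Proposition \ref{prop-moments} gives part (b).

Next, $b_n=\int_0^7(7-s)^nm(s)\,ds+\oh(2^n)$. Since $m$ is bounded, truncating \eqref{eqn-m} before the term $s^N$ causes an error $\oh(s^N)$ on all of $[0,7]$. Euler's beta integral then gives, for each fixed $N\geq7$,
\[
\frac{b_n}{7^n}=\frac{\sqrt3}{\pi}\sum_{j=6}^{N-1}\frac{7^{j+1}\,j!\,q_j}{(n+1)(n+2)\cdots(n+j+1)}+\oh(n^{-N-1}).
\]
Each summand expands in powers of $1/n$ with rational coefficients, beginning at $n^{-j-1}$. The coefficient of $n^{-7}$ in the sum is $7^7\cdot5/864=4117715/864$. This proves part (c).

\subsection{A contour integral for $a_n$}

\begin{lemma}\label{lem-lagrange}
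For $n\geq2$ and any contour going once counterclockwise around $[-2,7]$,
\begin{equation}\label{eqn-lagrange}
a_n=\frac1{2\pi i}\oint\frac{g(z)^{1-n}}{1-n}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The function $xB(x)$ is analytic and invertible near $0$, so \eqref{eqn-kup} shows that $A$ converges near $0$ and that $A(g(z))=zg(z)$ for large $|z|$. As $z$ goes counterclockwise around a large circle, $g(z)$ goes once clockwise around $0$. Cauchy's formula therefore gives
\[
a_n=-\frac1{2\pi i}\oint\frac{A(g(z))}{g(z)^{n+1}}\,g'(z)\,dz=-\frac1{2\pi i}\oint z\,g(z)^{-n}g'(z)\,dz,
\]
and integration by parts yields \eqref{eqn-lagrange}. The contour may be moved because $g$ has no zeros.
\end{proof}

Let $\Gamma$ be the closed curve made of the segment from $7$ to $4+3i$, the arc of $|z|=5$ from $4+3i$ through $-5$ to $4-3i$, and the segment from $4-3i$ back to $7$.

\begin{lemma}\label{lem-bound}
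We have $|g(z)|>1/\rho$ for all $z\in\Gamma\setminus\{7\}$.
\end{lemma}

\begin{proof}
Let $z$ lie on the arc. Then $|z-X|\geq3$. This is clear if $-2\leq X\leq0$, and otherwise $|z-X|^2\geq25-8X+X^2\geq9$. Since $\E[X]=b_1=0$ and $\E[X^2]=b_2=1$,
\[
|g(z)|=\left|\frac1z+\frac1{z^2}\,\E\left[\frac{X^2}{z-X}\right]\right|\geq\frac15-\frac1{75}>\nu_1=\frac1\rho.
\]

Now let $z=7-3\lambda(1\pm i)$, with $0<\lambda\leq1$, lie on one of the segments. These meet the real axis at $45^\circ$, so $|z-X|\geq S/\sqrt2$. Hence
\[
|zg(z)-7\nu_1|=\left|\E\left[\frac z{z-X}-\frac7{7-X}\right]\right|
=\left|\E\left[\frac{(7-z)X}{(z-X)S}\right]\right|\leq6\lambda\,\E\left[\frac{|X|}{S^2}\right].
\]
By Proposition \ref{prop-moments}, $\nu_1>0.146$ and $\nu_2<0.0223$, so
\[
\E\left[\frac{|X|}{S^2}\right]\leq\E\left[\frac{1+(7-S)^2}{2S^2}\right]=25\nu_2-7\nu_1+\frac12<\frac1{24}.
\]
Finally, $|z|\leq7(1-\lambda)+5\lambda=7-2\lambda$ by convexity. As $2\nu_1>1/4$, we obtain
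\[
|zg(z)|\geq7\nu_1-\lambda/4>(7-2\lambda)\nu_1\geq|z|/\rho. \qedhere
\]
\end{proof}

\subsection{Expansion of $g$ near $7$}

Fix $\eta>0$ so small that \eqref{eqn-m} holds on $[0,\eta]$ and the series converges for $|s|\leq\eta$. For complex $w$ with $|w|<\eta$, we write $m(w)$ for its sum. Let $\log$ be the principal logarithm, and put $\gamma=\nu_2/\nu_1>0$.

\begin{lemma}\label{lem-local}
There is a function $h$, analytic for $|w|<\eta$ and real for real $w$, such that
\begin{equation}\label{eqn-log}
g(7-w)=h(w)-m(w)\log(-w)\qquad(|w|<\eta,\ w\notin[0,\eta)).
\end{equation}
In particular, $g$ extends continuously to each side of $(7-\eta,7]$, with boundary values
\begin{equation}\label{eqn-jump}
g(7-s\pm i0)=R(s)\mp i\pi m(s),\qquad R(s)=h(s)-m(s)\log s.
\end{equation}
Moreover, as $w\to0$ in the slit disk or on either side of the slit,
\begin{equation}\label{eqn-linear}
\rho\,g(7-w)=1+\gamma w+\oh(|w|^2).
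\end{equation}
\end{lemma}

\begin{proof}
We have $g(7-w)=\int_0^9m(s)(s-w)^{-1}ds$, so \eqref{eqn-log} holds with
\[
h(w)=\int_0^\eta\frac{m(s)-m(w)}{s-w}\,ds+m(w)\log(\eta-w)+\int_\eta^9\frac{m(s)}{s-w}\,ds,
\]
and \eqref{eqn-jump} follows. Since $m$ vanishes to order six, \eqref{eqn-log} gives $g(7-w)=h(0)+h'(0)w+\oh(|w|^2)$. As $w\to0$ through negative values, monotone convergence gives $g(7-w)\to\nu_1$ and
\[
\frac{g(7-w)-\nu_1}{w}=\E\left[\frac1{S(S-w)}\right]\to\nu_2 .
\]
Thus $h(0)=\nu_1$ and $h'(0)=\nu_2$, and \eqref{eqn-linear} follows from \eqref{eqn-rho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eqn-log}, continuation of $g$ around $7$ produces infinitely many distinct branches. So $g$ is transcendental, and the same is true of $xB(x)=g(1/x)$ and of its inverse function $y/A(y)$.
\end{proof}

\subsection{Asymptotics of $(a_n)$}

Fix a small $\delta>0$, and evaluate \eqref{eqn-lagrange} on the following path. Start at $7$ and follow the upper side of the real axis to $7-\delta$. Go up to the point $7-\delta+i\delta$ of $\Gamma$, follow $\Gamma$ counterclockwise to $7-\delta-i\delta$, and go up to $7-\delta$. Return to $7$ along the lower side of the axis. By Lemma \ref{lem-local}, $g$ is continuous and non-zero up to both sides of $[7-\delta,7]$ when $\delta$ is small, so Cauchy's theorem allows this path.

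On the two vertical segments, \eqref{eqn-linear} gives $\operatorname{Re}(\rho g)=1+\gamma\delta+\oh(\delta^2)$, which exceeds $1$ when $\delta$ is small. By Lemma \ref{lem-bound} and compactness, there is then a $\rho_1<\rho$ such that $|g|\geq1/\rho_1$ on the whole path apart from its two horizontal segments. That part of the path contributes $\oh(\rho_1^n)$.

By \eqref{eqn-jump}, the two horizontal segments together contribute
\begin{equation}\label{eqn-cut}
\frac1{2\pi i}\int_0^\delta\left[\frac{\zeta^{1-n}}{1-n}\right]_{\zeta=R(s)-i\pi m(s)}^{\zeta=R(s)+i\pi m(s)}ds
=\frac12\int_0^\delta m(s)\int_{-1}^1\bigl(R(s)+i\pi m(s)\xi\bigr)^{-n}\,d\xi\,ds .
\end{equation}
By \eqref{eqn-linear} and \eqref{eqn-m}, we can write $\rho\,(R(s)+i\pi m(s)\xi)=e^{\gamma s+\varepsilon}$, where $\varepsilon=\oh(s^2)$ uniformly for $|\xi|\leq1$. For small $\delta$ we have $|\varepsilon|\leq\gamma s/2$ throughout. The inequality $|e^{-n\varepsilon}-1|\leq n|\varepsilon|e^{n|\varepsilon|}$ then gives
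\[
\rho^{-n}\bigl(R(s)+i\pi m(s)\xi\bigr)^{-n}=e^{-n\gamma s}+\oh\bigl(ns^2e^{-n\gamma s/2}\bigr),
\]
uniformly in $n$, $s$ and $\xi$. Substituting this and \eqref{eqn-m} into \eqref{eqn-cut}, we find that
\begin{align*}
\frac{a_n}{\rho^n}&=\frac{\sqrt3}{\pi}\,q_6\int_0^\delta s^6e^{-n\gamma s}\,ds+\oh\left(\int_0^\infty(s^7+ns^8)\,e^{-n\gamma s/2}\,ds\right)+\oh\left(\frac{\rho_1^n}{\rho^n}\right)\\
&=\frac{5\sqrt3}{864\pi}\cdot\frac1{(\gamma n)^7}+\oh\left(\frac1{n^8}\right).
\end{align*}
Finally, Proposition \ref{prop-moments} gives
\[
\frac1\gamma=\frac{\nu_1}{\nu_2}=\frac25\cdot\frac{8575\pi-15552\sqrt3}{2592\sqrt3-1429\pi},
\]
and $\frac5{864}\left(\frac25\right)^7=\frac4{421875}$, so the coefficient of $n^{-7}$ is $M$. This proves part (d). Since $M>0$, part (a) follows, and Theorem \ref{thm-main} is proved.\qed

\section*{Appendix}

The following classical formula (see \cite[Ch.~IV, \S1]{BtD}) is the source of \eqref{eqn-weyl}.

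\begin{weyl}
Let $H$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$, and regard the roots as characters of $T$. For every continuous class function $f$ on $H$,
\[
\int_Hf(x)\,dx=\frac1{|W|}\int_Tf(t)\prod_{\chi}|1-\chi(t)|^2\,dt,
\]
where $\chi$ runs over the positive roots and both measures are Haar probability measures.
\end{weyl}

For $H=G_2$, one may take for $T$ the diagonal torus $\{z_1z_2z_3=1\}$ of the subgroup $SU(3)$ (see \cite[\S2]{EP}). The Weyl group has order $12$. The short roots are the $z_j^{\pm1}$, and the long roots are the $z_j/z_k$ with $j\neq k$. The weights of $V$ are the six short roots and the trivial character, so the trace on $V$ is $1+2\operatorname{Re}(z_1+z_2+z_3)$.

\end{document}
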